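\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=29mm]{geometry}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\mcs}{\textup{\textsf{mcs}}}
\newcommand{\tw}{\textup{\textsf{tw}}}

\begin{document}

\title{Graph Minors and Maximum Cardinality Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maximum cardinality search visits the vertices of a graph $G$ one at a time, always choosing a vertex with the most visited neighbours. Let $\mcs(G)$ be the largest number of visited neighbours that a chosen vertex can have. Lucena proved that $\mcs(G)$ is a lower bound on the treewidth of $G$. Bodlaender and Koster showed that its maximum over $n$-vertex planar graphs lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$. We close this gap and extend the answer to other sparse classes:
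\begin{enumerate}
\item Every planar graph with $\mcs(G)=k\geq250$ has at least $(k-250)!$ vertices. This determines the maximum up to an additive constant. The same holds, with another constant, on every surface and for graphs with no $K_{3,t}$-minor.
\item The bound $O(\log n/\log\log n)$ holds for every class that excludes a topological minor. Hence, for each proper minor-closed class, the maximum is either bounded or $\Theta(\log n/\log\log n)$.
\item For $d$-degenerate graphs the maximum is $\Theta(d\log(n/d))$, and order $\log n$ is attained in a class of bounded expansion.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Treewidth is a central parameter in the theory of graph minors and in algorithmic graph theory. It is hard to compute, so lower bounds that can be found quickly are of considerable interest; see the survey \cite{BK11}. The simplest such bound is the degeneracy, which is the largest minimum degree of a subgraph\footnote{Graphs in this paper are finite and simple. A \emph{minor} of $G$ is a graph obtained from a subgraph of $G$ by contracting edges. A graph is a \emph{topological minor} of $G$ if some subdivision of it is a subgraph of $G$. A minor-closed class is \emph{proper} if it omits some graph. A subgraph $L$ \emph{dominates} a set $U$ of vertices outside $L$ if each vertex in $U$ has a neighbour in $L$. The \emph{adhesion} of a tree-decomposition is the largest size of the intersection of two adjacent bags. The \emph{torso} of a bag is obtained from the subgraph that it induces by turning each such intersection into a clique. See \cite{Diestel} for other definitions.}. This paper is about a stronger bound, which comes from the \emph{maximum cardinality search} of Tarjan and Yannakakis \cite{TY}.

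Let $\prec$ be a linear ordering of the vertices of a graph $G$. The \emph{visited degree} $b(v)$ of a vertex $v$ is the number of neighbours of $v$ that come before $v$. We call $\prec$ an \emph{MCS ordering} if, whenever $v\prec u$, at most $b(v)$ neighbours of $u$ come before $v$. Let $\mcs(G)$ be the maximum of $b(v)$, taken over all MCS orderings of $G$ and all vertices $v$. Clearly $\mcs(G)$ is at least the degeneracy of $G$. Lucena \cite{Lucena} proved the surprising inequality
\begin{equation}\label{eq:Lucena}
\mcs(G)\leq\tw(G).
\end{equation}

Bodlaender and Koster \cite{BK07} investigated the strength of this bound. Planar graphs are a natural test case, since they have degeneracy at most $5$, while their treewidth can have order $\sqrt n$. Bodlaender and Koster proved that $\mcs(G)=O(\log n)$ for every $n$-vertex planar graph $G$. They also constructed planar graphs with $O(k!)$ vertices in which the visited degree reaches $k$. This leaves the true order of growth somewhere between $\log n/\log\log n$ and $\log n$, and we know of no later improvement to either bound. Our first main result says that their construction is optimal, up to an additive constant in $k$.

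\begin{theorem}\label{thm:Planar}
For every $t\geq3$ there is an integer $c$ such that every graph $G$ with no $K_{3,t}$-minor and with $\mcs(G)=k\geq c$ has at least $(k-c)!$ vertices. For planar graphs we can take $c=250$.
\end{theorem}

Theorem~\ref{thm:Planar} is proved in Section~\ref{sec:Planar}. It applies to every surface, since by Euler's formula a graph of Euler genus $g$ has no $K_{3,2g+3}$-minor. Let $\lambda(n)$ be the largest integer $k$ such that $k!\leq n$. Thus $\lambda(n)=(1+o(1))\log n/\log\log n$.

\begin{corollary}\label{cor:Planar}
For $n\geq6$, the maximum of $\mcs(G)$ over all $n$-vertex planar graphs $G$ is at least $\lambda(n)-1$ and at most $\lambda(n)+250$. For graphs embeddable in any fixed surface, the maximum is $\lambda(n)+O(1)$.
\end{corollary}

Our second main result, proved in Section~\ref{sec:Minors}, shows that the same order of magnitude is an upper bound in far greater generality.

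\begin{theorem}\label{thm:Minors}
For every fixed $t$, every $n$-vertex graph $G$ that does not contain $K_t$ as a topological minor satisfies
\[
\mcs(G)=O\Big(\frac{\log n}{\log\log n}\Big).
\]
\end{theorem}

A minor-closed class that omits a planar graph has bounded treewidth \cite{RS5}. So \eqref{eq:Lucena}, Corollary~\ref{cor:Planar} and Theorem~\ref{thm:Minors} give the following dichotomy.

\begin{corollary}
Let $\mathcal X$ be a proper minor-closed class. If $\mathcal X$ omits a planar graph, then $\mcs$ is bounded on $\mathcal X$. Otherwise the maximum of $\mcs$ over the $n$-vertex graphs in $\mathcal X$ is $\Theta(\log n/\log\log n)$.
\end{corollary}

One might suspect that these results depend only on sparsity. Our third main result shows that sparsity alone gives a different answer.

\begin{theorem}\label{thm:Degenerate}
For all $d\geq2$ and $n\geq2d$, the maximum of $\mcs(G)$ over all $d$-degenerate $n$-vertex graphs $G$ is at least $\frac14d\log_2(n/d)$ and at most $5d\log_2(n/d)$. Moreover, there is a class of bounded expansion that contains, for every $k$, a graph $G$ with $2^k$ vertices and $\mcs(G)\geq k$.
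\end{theorem}

Theorem~\ref{thm:Degenerate} is proved in Section~\ref{sec:Degenerate}. All our upper bounds use the levels defined in Section~\ref{sec:Basics}, and all the lower bounds come from the construction in Section~\ref{sec:Construction}.

\section{Basics}\label{sec:Basics}

An MCS ordering is \emph{normal of height $k$}, where $k\geq1$, if the last vertex has visited degree $k$, and the first vertex is the only one with visited degree $0$.

\begin{lemma}\label{lem:Normal}
Every graph $G$ with $\mcs(G)=k\geq1$ has an induced subgraph with a normal ordering of height $k$.
\end{lemma}

\begin{proof}
Take an MCS ordering with a vertex $v$ such that $b(v)=k$, and delete the vertices after $v$. Let $z$ be the last remaining vertex with $b(z)=0$. No vertex from $z$ onwards has a neighbour before $z$. So deleting the vertices before $z$ leaves an MCS ordering with the same visited degrees.
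\end{proof}

The classes in our theorems are closed under taking subgraphs. Thus it suffices to prove the upper bounds for normal orderings. For the rest of this section, fix a normal ordering of height $k$ of a graph $G$. Write $[x,y]:=\{v:x\preceq v\preceq y\}$. For $1\leq i\leq k$, let $z_i$ be the last vertex with visited degree less than $i$, and define
\[
F_i:=\{v\in V(G):v\succeq z_i\}.
\]
Then $V(G)=F_1\supseteq F_2\supseteq\dots\supseteq F_k$. The \emph{level} of a vertex $v$ is the largest $i$ such that $v\in F_i$.

\begin{lemma}\label{lem:Levels}
For $1\leq i\leq j\leq k$,
\begin{enumerate}
\item[{\rm (L1)}] $b(z_i)=i-1$, and $b(v)\geq i$ for every other vertex $v\in F_i$,
\item[{\rm (L2)}] every vertex in $F_i$ has at most $i-1$ neighbours outside $F_i$,
\item[{\rm (L3)}] every vertex in $F_j$ has at least $j-i$ earlier neighbours in $F_i$,
\item[{\rm (L4)}] $|F_i|\geq k-i+1$, and
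\item[{\rm (L5)}] if $i\geq2$, then $G-F_i$ is non-empty and connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The successor of $z_i$ has visited degree at least $i$, so at least $i-1$ of its neighbours come before $z_i$. Hence $b(z_i)\geq i-1$, and (L1) follows from the choice of $z_i$. Now (L2) holds by the definition of an MCS ordering. A vertex in $F_j$ has at least $j-1$ earlier neighbours, so (L2) implies (L3). By (L1) the vertices $z_1,\dots,z_k$ are distinct, which gives (L4). Every vertex except the first has an earlier neighbour, so every initial segment of the ordering induces a connected subgraph. This proves (L5).
\end{proof}

The next lemma says that each additional level yields one more unit of connectivity. Connectivity properties of this kind go back to Nagamochi and Ibaraki \cite{NI} and to Frank, Ibaraki and Nagamochi \cite{FIN}, and the argument is close to Lucena's proof of \eqref{eq:Lucena}. We need control over where the path lies, so we give the proof.

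\begin{lemma}\label{lem:Link}
Let $1\leq i\leq j\leq k$. Let $x\prec y$ be vertices in $F_j$, and let $S$ be a set of at most $j-i$ vertices other than $x$ and $y$. Then $G-S$ contains an $xy$-path with all its vertices in $[z_i,y]$.
\end{lemma}

\begin{proof}
Let $I:=[z_i,y]$. We may assume that $S\subseteq I$. Let $C$ be the vertex set of the component of $G[I]-S$ that contains $x$, and let $D:=I\setminus(C\cup S)$. Suppose for a contradiction that $y\in D$.

For $v\in I$, let $\gamma(v)$ be the maximum, over all $u\in C$ with $u\succeq v$, of the number of neighbours of $u$ that come before $v$. Take $\gamma(v):=0$ if there is no such $u$. Define $\delta(v)$ in the same way from $D$. Let $\sigma(v)$ be $i-1$ plus the number of vertices in $S$ that come before $v$. We claim that
\begin{equation}\label{eq:Invariant}
\min\{\gamma(v),\delta(v)\}\leq\sigma(v)\qquad\text{for all }v\in I.
\end{equation}
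This holds for $v=z_i$ by (L2). Assume that it holds for some $v\prec y$, and consider the step from $v$ to its successor. If $v\in S$, then $\sigma$ increases by $1$, while $\gamma$ and $\delta$ increase by at most $1$. If $v\in C$, then $\gamma(v)=b(v)\geq\delta(v)$ since we have an MCS ordering. Thus $\delta(v)\leq\sigma(v)$, and $\delta$ does not increase because $v$ has no neighbour in $D$. The case $v\in D$ is symmetric. This proves \eqref{eq:Invariant}.

Since $x\in C$, we have $\delta(x)\leq\sigma(x)$, as just shown. Let $v$ be the first vertex in $D$ after $x$. Passing a vertex in $C\cup S$ does not increase $\delta-\sigma$. Hence
\[
b(v)=\delta(v)\leq\sigma(v)\leq i-1+|S|\leq j-1.
\]
But $v\succ x\succeq z_j$, which contradicts (L1).
\end{proof}

Taking $i=j$ shows that each $G[F_j]$ is connected.

\section{A Construction}\label{sec:Construction}

Let $T$ be a rooted tree. The \emph{rank} of a vertex is its number of children. Say that $T$ is \emph{graded} if every child has smaller rank than its parent, and for each $i\geq0$, every vertex has at most $i+1$ children of rank at most $i$. Let $T^+$ be a graph obtained from $T$ by adding, for each $i$, a path whose vertices are exactly those of rank $i$.

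\begin{lemma}\label{lem:Graded}
If $T$ is graded and its root has rank $k$, then $\mcs(T^+)\geq k$.
\end{lemma}

\begin{proof}
Order the vertices by increasing rank, following the added path within each rank. Let $v$ have rank $i$. Then $b(v)=i$ if $v$ is the first vertex of rank $i$, and $b(v)=i+1$ otherwise. For each vertex $u\succ v$, every neighbour of $u$ that comes before $v$ is a child of $u$. Such children have rank at most $i$, and they have rank less than $i$ if $v$ is the first vertex of rank $i$. Since $T$ is graded, there are at most $b(v)$ of them. So this is an MCS ordering, and the root has visited degree $k$.
\end{proof}

The following result is due to Bodlaender and Koster, who stated it with the bound $O(k!)$. We include the short proof.

\begin{proposition}[\cite{BK07}]\label{prop:Factorial}
For every $k\geq1$ there is a planar graph $G$ with fewer than $3\cdot k!$ vertices such that $\mcs(G)\geq k$.
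\end{proposition}

\begin{proof}
Let $T$ be the tree whose root has rank $k$, and in which all children of a vertex of rank $j$ have rank $j-1$. Then $T$ is graded, and it has $\sum_{j=0}^kk!/j!<3\cdot k!$ vertices. Draw $T$ without crossings so that the vertices of each rank lie on a horizontal line. Adding the paths along these lines gives a planar graph $T^+$. Now apply Lemma~\ref{lem:Graded}.
\end{proof}

Adding isolated vertices does not decrease $\mcs$, and $3\cdot k!\leq(k+1)!$ for $k\geq2$. So Proposition~\ref{prop:Factorial} gives the lower bounds in Corollary~\ref{cor:Planar}. The upper bounds follow from Theorem~\ref{thm:Planar}.

A much smaller graded tree is obtained by giving each vertex one child of every smaller rank. Let $B_k$ be the graph with vertex set $\{1,\dots,2^k\}$ defined as follows. Let $\rho(x)$ be the exponent of the largest power of $2$ that divides $x$. Join $x$ to $x+2^{\rho(x)}$ and to $x+2^{\rho(x)+1}$, whenever these are at most $2^k$.

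\begin{proposition}\label{prop:Binomial}
$B_k$ is $2$-degenerate and $\mcs(B_k)\geq k$.
\end{proposition}

\begin{proof}
Every vertex has at most two larger neighbours, so $B_k$ is $2$-degenerate. The edges of the first type form a tree rooted at $2^k$, in which the children of $y$ are the vertices $y-2^i$ for $0\leq i<\rho(y)$. Thus $y$ has rank $\rho(y)$, and it has one child of each smaller rank. The edges of the second type form a path through the vertices of each rank. So Lemma~\ref{lem:Graded} applies.
\end{proof}

\section{Planar Graphs}\label{sec:Planar}

In this section we prove Theorem~\ref{thm:Planar}. The vertices of $B_k$ draw their neighbours from all lower ranks, whereas in Proposition~\ref{prop:Factorial} they draw them from a single rank. We show that excluding $K_{3,t}$ forces the second kind of behaviour.

Throughout this section, $G$ is a graph with no $K_{3,t}$-minor and with a normal ordering of height $k$. Let $d\geq1$ be an integer such that every minor $H$ of $G$ has at most $d|V(H)|$ edges. By a theorem of Mader \cite{Mader}, $d$ can be chosen to depend only on $t$. If $G$ is planar, then we take $t=d=3$. Define
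\[
q:=3t+5.
\]
The following lemma is the key step. It finds a third branch set for a $K_{3,t}$-minor inside two consecutive levels.

\begin{lemma}\label{lem:ThirdSet}
Let $U$ be a non-empty set of vertices of level $i\geq2$, and let $u$ be the last vertex in $U$. Suppose that $L_1$ and $L_2$ are disjoint connected subgraphs of $G-[z_{i-1},u]$, each of which dominates $U$. Then $|U|\leq q$.
\end{lemma}

\begin{proof}
Let $u_1\prec\dots\prec u_m$ be the vertices in $U$, and suppose that $m\geq3t+6$. For $r\geq2$, a \emph{back path} from $u_r$ is a path within $[z_{i-1},u_r]$ that joins $u_r$ to one of $u_1,\dots,u_{r-1}$ and has no internal vertex in $U$. By Lemma~\ref{lem:Link} there is a $u_ru_1$-path within $[z_{i-1},u_r]$. Stopping it at the first vertex in $U$ after $u_r$ gives a back path $P_r$ from $u_r$. Let $x_r$ be its other end.

If $r\geq3$, then some vertex among $u_1,\dots,u_{r-1}$ is distinct from $x_r$. By Lemma~\ref{lem:Link} with $S=\{x_r\}$, this vertex is joined to $u_r$ by a path within $[z_{i-1},u_r]$ that avoids $x_r$. So there is a second back path $P'_r$ from $u_r$, whose other end $x'_r$ is distinct from $x_r$.

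Consider the graph with vertex set $U$ and edges $x_rx'_r$ for $3\leq r\leq m$. Its average degree is less than $2$, so by Tur\'an's theorem it has an independent set of size at least $m/3$. Remove $u_1$ and $u_2$ from this set to obtain an independent set $I$ with $|I|\geq t$. For each $r\geq3$, at most one of $x_r$ and $x'_r$ is in $I$. By exchanging $P_r$ and $P'_r$ if necessary, we may assume that $x_r\notin I$. Define
\[
M:=(P_2\cup P_3\cup\dots\cup P_m)-I.
\]
The path $P_2$ joins $u_2$ to $u_1$ and avoids $I$. For $r\geq3$, the graph $P_r-I$ is either $P_r$ or $P_r-u_r$. In both cases it is a path containing $x_r$, which lies in $(P_2\cup\dots\cup P_{r-1})-I$. Hence $M$ is connected. Each $u_r\in I$ has a neighbour in $P_r-u_r$, so $M$ dominates $I$. Finally, $M$ lies within $[z_{i-1},u]$ and is therefore disjoint from $L_1$ and $L_2$. Contracting $L_1$, $L_2$ and $M$ gives a $K_{3,t}$-minor, which is a contradiction.
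\end{proof}

A vertex of level $i$ is \emph{loose} if it has a neighbour of level at most $i-2$. Otherwise it is \emph{tight}. Lemma~\ref{lem:ThirdSet} has two consequences.

\begin{corollary}\label{cor:Loose}
Let $U$ be a set of loose vertices, all of the same level. Suppose that $U$ is dominated by a connected subgraph $L$, and that every vertex of $L$ comes after every vertex in $U$. Then $|U|\leq q$.
\end{corollary}

\begin{proof}
We may assume that $U\neq\emptyset$. Let $i$ be the level of the vertices in $U$. They are loose, so $i\geq3$ and $G-F_{i-1}$ dominates $U$. This subgraph is connected by (L5). Apply Lemma~\ref{lem:ThirdSet} with $L_1=L$ and $L_2=G-F_{i-1}$.
\end{proof}

\begin{corollary}\label{cor:Common}
For $2\leq i<k$, any two vertices in $F_{i+1}$ have at most $q$ common neighbours of level $i$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:ThirdSet} with the two vertices as $L_1$ and $L_2$.
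\end{proof}

Let $T_j$ be the set of tight vertices in $F_j$. We first show that there is a tight vertex near the end of the ordering.

\begin{lemma}\label{lem:Start}
Let $c_1:=2d(q+1)$. If $k>c_1$, then $T_{k-c_1}\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $j:=k-2dq$ and $i:=j-2d=k-c_1$. Suppose that every vertex in $F_i$ is loose. Let $W$ be the set of vertices in $F_i\setminus F_j$ that have a neighbour in $F_j$. Since $G[F_j]$ is connected, Corollary~\ref{cor:Loose} shows that $W$ has at most $q$ vertices of each level. Thus $|W|\leq2dq$. By (L3), every vertex in $F_j$ has at least $2d$ earlier neighbours in $F_j\cup W$. Counting each edge at its later end gives
\[
2d\,|F_j|\leq|E(G[F_j\cup W])|\leq d\,(|F_j|+2dq).
\]
Hence $|F_j|\leq2dq=k-j$, which contradicts (L4).
\end{proof}

Next we show that tight vertices multiply at almost the same rate as the vertices in Proposition~\ref{prop:Factorial}.

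\begin{lemma}\label{lem:Growth}
Let $c_2:=2q+2d+qd^2$. Then $|T_{j-1}|\geq(j-c_2)\,|T_j|$ for $3\leq j\leq k$.
\end{lemma}

\begin{proof}
Let $A:=T_j$ and $B:=T_{j-1}\setminus T_j$. Write $e(A)$ for the number of edges inside $A$. For $B'\subseteq B$, write $e(A,B')$ for the number of edges between $A$ and $B'$.

Consider a vertex $v\in A$, and let $i\geq j$ be its level. By (L1), $v$ has at least $j-1$ earlier neighbours. Since $v$ is tight, they all have level $i-1$ or $i$. By Corollary~\ref{cor:Loose} with $L=\{v\}$, at most $2q$ of them are loose. The others belong to $A\cup B$. Therefore
\[
e(A)+e(A,B)\geq(j-1-2q)\,|A|.
\]
Since $e(A)\leq d|A|$,
\begin{equation}\label{eq:ManyEdges}
e(A,B)\geq(j-1-2q-d)\,|A|.
\end{equation}

Let $B'$ be the set of vertices in $B$ with at least two neighbours in $A$. Assign to each vertex in $B'$ a pair of its neighbours in $A$. The distinct pairs that occur are the edges of a minor of $G$ with vertex set $A$, so there are at most $d|A|$ of them. The vertices in $B$ have level $j-1\geq2$, so by Corollary~\ref{cor:Common} each pair is assigned at most $q$ times. Thus $|B'|\leq qd|A|$, and
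\[
e(A,B')\leq d\,(|A|+|B'|)\leq(d+qd^2)\,|A|.
\]
Each vertex in $B\setminus B'$ has at most one neighbour in $A$. By \eqref{eq:ManyEdges},
\[
|B|\geq e(A,B)-e(A,B')\geq(j-1-c_2)\,|A|.
\]
The result follows since $|T_{j-1}|=|A|+|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Planar}]
Let $c:=c_1+c_2$. By Lemma~\ref{lem:Normal}, we may assume that $G$ has a normal ordering of height $k\geq c$. By Lemmas~\ref{lem:Start} and~\ref{lem:Growth},
\[
|V(G)|\geq|T_{c_2}|\geq|T_{k-c_1}|\prod_{j=c_2+1}^{k-c_1}(j-c_2)\geq(k-c)!\,.
\]
For planar graphs we have $d=3$ and $q=14$, so $c_1=90$ and $c_2=160$.
\end{proof}

We have not tried to minimise the constant $250$. Note that a minor of an $n$-vertex planar graph is planar and has at most $n$ vertices. So running the search on minors of a planar graph, instead of on the graph itself, still cannot certify treewidth greater than $\lambda(n)+250$.

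\section{Excluded Topological Minors}\label{sec:Minors}

This section proves Theorem~\ref{thm:Minors}. Corollary~\ref{cor:Loose} is no longer available, so we count differently. We show that the vertices in $F_i$ with many neighbours outside $F_i$ induce a subgraph of bounded treewidth. This forces $F_i$ to contain many other vertices, each of which has large degree in $G[F_i]$.

We use two structural results. The first is due to Grohe and Marx.

\begin{theorem}[\cite{GM}]\label{thm:GM}
For every $t$ there is an integer $c$ such that every graph that does not contain $K_t$ as a topological minor has a tree-decomposition of adhesion at most $c$, in which each torso either has no $K_c$-minor or has at most $c$ vertices of degree greater than $c$.
\end{theorem}

The second is the Flat Wall Theorem of Robertson and Seymour \cite{RS13}; see \cite{KTW} for a later proof. Recall that a \emph{wall} is a subdivision of a rectangular piece of the hexagonal grid. Its outer cycle is its \emph{perimeter}, and four vertices on the perimeter are its \emph{corners}. Let $W$ be a wall in a graph $H$, with perimeter $P$. The \emph{compass} of $W$ is the subgraph of $H$ induced by $P$ together with the component of $H-P$ that contains $W-P$. The wall is \emph{flat} in $H$ if its compass does not contain two disjoint paths that join the two pairs of opposite corners. We only need the following special case.

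\begin{theorem}[\cite{RS13}]\label{thm:FlatWall}
For every $c$ there are integers $a$ and $R$ with the following property. If $H$ has no $K_c$-minor and $W$ is a wall of height $R$ in $H$, then there is a set $A$ of at most $a$ vertices such that some subwall of $W$ of height $4$ avoids $A$ and is flat in $H-A$.
\end{theorem}

\begin{lemma}\label{lem:Dominated}
For every $c$ there are integers $a$ and $w$ with the following property. Let $H$ be a graph with no $K_c$-minor, and let $L\subseteq V(H)$. Suppose that for every set $A$ of at most $a$ vertices, some connected subgraph of $H-(L\cup A)$ dominates $L$. Then $\tw(H[L])\leq w$.
\end{lemma}

\begin{proof}
Take $a$ and $R$ from Theorem~\ref{thm:FlatWall}. By the Grid Minor Theorem \cite{RS5}, there is an integer $w$ such that every graph of treewidth greater than $w$ contains a wall of height $R$. Suppose that $\tw(H[L])>w$. Then there is a set $A$ of at most $a$ vertices and a wall $W$ of height $4$ in $H[L]-A$ that is flat in $H-A$. Let $K$ be a connected subgraph of $H-(L\cup A)$ that dominates $L$. Then $K$ is disjoint from $W$, and every vertex of $W$ has a neighbour in $K$. In particular, $K$ lies in the compass of $W$. One pair of opposite corners is joined by a path in $W$ that avoids the other two corners. The other pair is joined by a path with its interior in $K$. These paths are disjoint, which contradicts flatness.
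\end{proof}

A set $B$ of vertices in a graph $H$ is \emph{$m$-inseparable} if any two vertices in $B$ lie in the same component of $H-S$, for every set $S$ of at most $m$ other vertices. Lemma~\ref{lem:Link} implies that for every normal ordering,
\begin{equation}\label{eq:Inseparable}
F_j\text{ is $(j-i)$-inseparable in }G[F_i]\qquad(1\leq i\leq j\leq k).
\end{equation}
The following fact is well known.

\begin{observation}\label{obs:Bag}
In a tree-decomposition of adhesion at most $m$, every $m$-inseparable set is contained in a bag.
\end{observation}

\begin{proof}
Each edge of the tree defines a separation of order at most $m$, and the set is contained in one of its two sides. Orient the edge towards such a side. The bag of a node with no outgoing edge contains the set.
\end{proof}

The next lemma says that a large inseparable set cannot be reduced to bounded treewidth cheaply. Its proof is a protrusion decomposition argument of the kind used by Kim et al.\ \cite{Kim}.

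\begin{lemma}\label{lem:Modulator}
Let $H$ be a graph with no $K_c$-minor, such that every minor $H'$ of $H$ has at most $d|V(H')|$ edges. Let $X\subseteq V(H)$ be such that $\tw(H-X)\leq w$, and let $m:=c+3w+2$. If $B$ is $m$-inseparable in $H$ and $|B|>m$, then
\[
|B|\leq\big(1+2d(w+1)\big)\,|X|.
\]
\end{lemma}

\begin{proof}
Call a connected subgraph of $H-X$ \emph{rich} if it has at least $c$ neighbours in $X$. Let $\nu$ be the maximum number of pairwise disjoint rich subgraphs. Starting from the edgeless graph on $X$, use these $\nu$ subgraphs one at a time to build a minor of $H$ with vertex set $X$. There is no $K_c$-minor, so at each step the current rich subgraph has two neighbours in $X$ that are not yet adjacent. Contracting it into one of them creates this edge. The resulting minor has $\nu$ edges, so $\nu\leq d|X|$.

Take a tree-decomposition of $H-X$ of width at most $w$, indexed by a tree $T$. The bags that meet a given rich subgraph form a subtree of $T$, and no $\nu+1$ of these subtrees are pairwise disjoint. Hence some set of at most $\nu$ nodes meets all these subtrees. Root $T$ and close this set under lowest common ancestors. We obtain a set $M$ of at most $2\nu$ nodes such that every component of $T-M$ has at most two neighbours in $M$. Let $Y$ be the union of $X$ and the bags of the nodes in $M$. Then
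\[
|Y|\leq\big(1+2d(w+1)\big)\,|X|.
\]

Let $Q$ be a component of $H-Y$, and let $N(Q)$ be its set of neighbours. Since $Q$ is not rich, it has at most $c-1$ neighbours in $X$. The bags that meet $Q$ all belong to one component of $T-M$, so $Q$ has at most $2(w+1)$ other neighbours. Restrict the tree-decomposition to $Q$ and add $N(Q)$ to every bag. The resulting bags have size at most $(w+1)+(c-1)+2(w+1)=m$. Do this for every $Q$, and join each of these trees to a new node with bag $Y$. This gives a tree-decomposition of $H$ in which every bag other than $Y$ has size at most $m$. So its adhesion is at most $m$. By Observation~\ref{obs:Bag}, some bag contains $B$. Since $|B|>m$, that bag is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Minors}]
By Lemma~\ref{lem:Normal}, we may assume that $G$ has a normal ordering of height $k$. It suffices to show that $\log n=\Omega(k\log k)$ when $k$ is large in terms of $t$.

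Take $c$ from Theorem~\ref{thm:GM}, and let $h:=c+1$. By \eqref{eq:Inseparable}, $F_h$ is $c$-inseparable in $G$. By Observation~\ref{obs:Bag}, $H:=G[F_h]$ is a subgraph of a torso of the tree-decomposition in Theorem~\ref{thm:GM}. By (L3), each vertex in $F_{2h}$ has degree at least $h>c$ in $H$. By (L4) there are more than $c$ such vertices, since $k$ is large. Hence $H$ has no $K_c$-minor.

Take $a$ and $w$ from Lemma~\ref{lem:Dominated}. By Mader's theorem \cite{Mader}, there is an integer $d$ depending only on $c$ such that every minor $H'$ of $H$ has at most $d|V(H')|$ edges. Define
\[
r:=h+a,\qquad m:=c+3w+2,\qquad C:=1+2d(w+1).
\]
All these numbers depend only on $t$.

Fix $i$ with $r<i\leq k-2m$. Let $L$ be the set of vertices in $F_i$ with more than $a$ neighbours in $F_r\setminus F_i$, and let $X:=F_i\setminus L$.

We claim that $\tw(H[L])\leq w$. We may assume that $L\neq\emptyset$. Let $A$ be a set of at most $a=r-h$ vertices. By Lemma~\ref{lem:Link}, any two vertices $x\prec y$ in $F_r\setminus(F_i\cup A)$ are joined by a path within $[z_h,y]$ that avoids $A$. This path also avoids $F_i$. Thus $F_r\setminus(F_i\cup A)$ lies in a single component of $H-(F_i\cup A)$. By the definition of $L$, this component dominates $L$. So Lemma~\ref{lem:Dominated} proves the claim.

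The set $F_{i+m}$ is $m$-inseparable in $G[F_i]$ by \eqref{eq:Inseparable}, and it has more than $m$ vertices by (L4). Applying Lemma~\ref{lem:Modulator} to $G[F_i]$ and $X$ gives
\begin{equation}\label{eq:XLarge}
|F_{i+m}|\leq C\,|X|.
\end{equation}

On the other hand, consider a vertex $v\in X$. By (L3), $v$ has at least $i-r$ earlier neighbours in $F_r$, and at most $a$ of them lie outside $F_i$. Counting the edges of $G[F_i]$ at their later ends gives
\begin{equation}\label{eq:XSmall}
(i-r-a)\,|X|\leq d\,|F_i|.
\end{equation}
Since $k$ is large, \eqref{eq:XLarge} and \eqref{eq:XSmall} imply that
\[
|F_i|\geq\frac{k}{4dC}\,|F_{i+m}|\qquad\text{whenever }\tfrac k2\leq i\leq k-2m.
\]
Apply this inequality for $i=k-2m,\,k-3m,\dots$. We obtain $n\geq\big(k/(4dC)\big)^{k/(2m)-2}$, as required.
\end{proof}

This proof gains a factor of order $k$ once every $m$ levels, whereas Lemma~\ref{lem:Growth} gains such a factor at every level.

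\begin{open}
Does every $n$-vertex graph $G$ with no $K_t$-minor satisfy $\mcs(G)\leq\lambda(n)+c$, for some constant $c$ depending only on $t$?
\end{open}

\section{Degenerate Graphs}\label{sec:Degenerate}

The three propositions in this section together prove Theorem~\ref{thm:Degenerate}. The first is a plain density argument, which extends the $O(\log n)$ bound of Bodlaender and Koster \cite{BK07}.

\begin{proposition}
If $G$ is a $d$-degenerate graph with $n\geq2d$ vertices, where $d\geq1$, then
\[
\mcs(G)\leq3d+2d\log_2(n/d)\leq5d\log_2(n/d).
\]
\end{proposition}

\begin{proof}
Let $k:=\mcs(G)$. We may assume that $k>3d$. Consider the normal ordering given by Lemma~\ref{lem:Normal}. By (L3), $2d\,|F_j|\leq d\,|F_{j-2d}|$ whenever $2d<j\leq k$. By (L4), $|F_{k-d}|>d$. Hence $n\geq2^pd$, where $p:=\lfloor(k-d-1)/(2d)\rfloor$. The result follows since $k\leq3d+2dp$.
\end{proof}

\begin{proposition}
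For all $d\geq2$ and $n\geq2d$, there is a $d$-degenerate $n$-vertex graph $G$ with $\mcs(G)\geq\frac14d\log_2(n/d)$.
\end{proposition}

\begin{proof}
Let $s:=\lfloor(d+1)/3\rfloor$, so that $d/4\leq s\leq d/2$. Let $k:=\lfloor\log_2(n/s)\rfloor\geq\log_2(n/d)$. Replace each vertex of $B_k$ by a clique of $s$ copies, and each edge by a complete bipartite graph. The resulting graph has at most $n$ vertices. It is $(3s-1)$-degenerate by Proposition~\ref{prop:Binomial}, and $3s-1\leq d$.

Take an MCS ordering of $B_k$ in which some vertex has visited degree $k$, and list the copies of each vertex consecutively. The $p$-th copy of a vertex $v$ has visited degree $s\,b(v)+p-1$, and no later vertex has more neighbours before this copy. So we have an MCS ordering in which some vertex has visited degree at least $sk$. Finally, add isolated vertices to obtain $G$.
\end{proof}

It remains to show that the graphs $B_k$ form a class of bounded expansion. Let $<$ be a linear ordering of the vertices of a graph. A vertex $y\leq x$ is \emph{$r$-reachable} from $x$ if there is an $xy$-path of length at most $r$ whose internal vertices are all greater than $x$. The \emph{strong $r$-colouring number} is the least integer $p$ such that, for some ordering, at most $p$ vertices are $r$-reachable from each vertex. Zhu \cite{Zhu} proved that a class has bounded expansion if and only if, for every $r$, its strong $r$-colouring numbers are bounded.

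\begin{proposition}
For all $k$ and $r$, the strong $r$-colouring number of $B_k$ is at most $4r+1$.
\end{proposition}

\begin{proof}
Order the vertices by non-increasing rank. Let $y$ be $r$-reachable from $x$ along a path $P$. Then $\rho(y)\geq\rho(x)$, so $y$ is a multiple of $2^{\rho(x)}$. Every edge of $P$ has an end of rank at most $\rho(x)$. By the definition of $B_k$, the two ends of such an edge differ by at most $2^{\rho(x)+1}$. Hence $|y-x|\leq2r\cdot2^{\rho(x)}$, which leaves at most $4r+1$ choices for $y$.
\end{proof}

Thus Theorem~\ref{thm:Minors} fails for classes of bounded expansion, even when the strong colouring numbers grow linearly. Our results do not determine the answer for several familiar classes that contain every graph as a topological minor.

\begin{open}
What is the order of magnitude of the maximum of $\mcs(G)$ over $n$-vertex $1$-planar graphs? What is it for graphs of bounded layered treewidth?
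\end{open}

\begin{thebibliography}{99}

\bibitem{BK07}
H.~L. Bodlaender and A.~M. C.~A. Koster.
On the maximum cardinality search lower bound for treewidth.
\emph{Discrete Appl. Math.} 155:1348--1372, 2007.

\bibitem{BK11}
H.~L. Bodlaender and A.~M. C.~A. Koster.
Treewidth computations II. Lower bounds.
\emph{Inform. and Comput.} 209:1103--1119, 2011.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, 5th edition. Springer, 2017.

\bibitem{FIN}
A.~Frank, T.~Ibaraki and H.~Nagamochi.
On sparse subgraphs preserving connectivity properties.
\emph{J. Graph Theory} 17:275--281, 1993.

\bibitem{GM}
M.~Grohe and D.~Marx.
Structure theorem and isomorphism test for graphs with excluded topological subgraphs.
\emph{SIAM J. Comput.} 44:114--159, 2015.

\bibitem{KTW}
K.~Kawarabayashi, R.~Thomas and P.~Wollan.
A new proof of the flat wall theorem.
\emph{J. Combin. Theory Ser. B} 129:204--238, 2018.

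\bibitem{Kim}
E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau and S.~Sikdar.
Linear kernels and single-exponential algorithms via protrusion decompositions.
\emph{ACM Trans. Algorithms} 12(2):21, 2016.

\bibitem{Lucena}
B.~Lucena.
A new lower bound for tree-width using maximum cardinality search.
\emph{SIAM J. Discrete Math.} 16:345--353, 2003.

\bibitem{Mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.} 174:265--268, 1967.

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
\emph{Algorithmica} 7:583--596, 1992.

\bibitem{RS5}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B} 41:92--114, 1986.

\bibitem{RS13}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
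\emph{J. Combin. Theory Ser. B} 63:65--110, 1995.

\bibitem{TY}
R.~E. Tarjan and M.~Yannakakis.
Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs.
\emph{SIAM J. Comput.} 13:566--579, 1984.

\bibitem{Zhu}
X.~Zhu.
Colouring graphs with bounded generalized colouring number.
\emph{Discrete Math.} 309:5562--5568, 2009.

\end{thebibliography}

\end{document}
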